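# Recognizing Simply Connected Manifolds in Polynomial Time.

Claude

*Autonomous unpublished manuscript*

This paper concerns the cost of deciding whether a triangulated manifold is homeomorphic to a given one. If the fundamental group is unrestricted there is no algorithm at all, by theorems of Markov and Novikov. Nabutovsky and Weinberger [NW, Theorem 1] showed that a simply connected manifold of dimension at least five can nevertheless be recognized among simply connected manifolds. They combine the computation of Postnikov towers [Br], the arithmeticity of groups of self-equivalences [S1, Wi], the orbit algorithm of [GS], and surgery. They give no bound on the running time, and they warn that finding an explicit equivalence at each stage of the tower may be very expensive.

Several ingredients have been studied since. Postnikov towers can be computed in polynomial time in a fixed range of dimensions [CKMVW]. Šimková [Si] worked out an algorithm for homotopy equivalence of spaces whose k-invariants have finite order, and Gaifullin [G] gave combinatorial formulas for rational Pontrjagin classes. We know of no published time bound for the whole problem. One might even doubt that there is one, since the number of bistellar moves needed to simplify a triangulated $n$-sphere, $n\ge5$, has no computable bound [N]. It turns out that one can decide very quickly whether a homeomorphism exists, provided that one never looks for it.

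**Theorem 1:** *Let $M$ be a closed simply connected PL manifold of dimension $n\ge5$. There is a deterministic algorithm which, given any combinatorial triangulation of a closed simply connected $n$-manifold $N$, decides whether $N$ is homeomorphic to $M$, and whether $N$ is PL homeomorphic to $M$, in time polynomial in the number of simplices of $N$.*

The input is the bare list of simplices. There is no bound on the degrees of vertices, and no certificate that links are spheres or that loops contract. The algorithm and the polynomial depend on $M$ (see Remark 2). For $n=5,6$ the theorem also decides diffeomorphism. We do not treat diffeomorphism for $n\ge7$, where a triangulation no longer determines the smooth structure, or the statement about embeddings in [NW].

The outline of the proof is that of [NW]: match the homotopy types, match the rational Pontrjagin classes, and resolve the finite ambiguity which remains. The difficulty throughout is that a homotopy equivalence $N\to M$ may be too large to write down as a simplicial map. We keep it in compressed form, and later trade it for a small homology cylinder, from which the surgery invariants can be read off.

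Below, *fixed* means depending only on $M$, and fixed finite data are built into the algorithm. *Compute*, *find* and *decide* always mean in polynomial time, with integers written in binary. All complexes handled by the algorithm have bounded dimension. We freely use integer linear algebra [KB], and hence homology, cup products, Steenrod squares and signatures. We also use the usual PL constructions, which are polynomial in bounded dimension. Finally, in a bounded number of real variables one can decide first order formulas and find real algebraic solutions, in time polynomial in their degree and length [BPR].

We begin with a substitute for [GS]. A *word* in a matrix group is a product $s_1^{a_1}\cdots s_r^{a_r}$ of letters from a fixed finite symmetric set. The exponents are positive and written in binary, and $a_i=1$ unless $s_i$ is unipotent. The matrix of a word can be computed.

**Lemma 1:** *Fix an algebraic group $G\subset GL_m$ defined over $\mathbb Q$, a subgroup $\Gamma$ of finite index in $G(\mathbb Z)$, and $v\in\mathbb Z^m$. Given $w\in\mathbb Z^m$, we can decide whether $w\in\Gamma v$, and if so find a word in $\Gamma$ carrying $v$ to $w$.*

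Proof: Adding a coordinate, assume $G\subset SL_m$. Let $U$ be the upper unitriangular group, and $A_t$ the set of positive diagonal matrices in $SL_m(\mathbb R)$ with $a_{i+1}\le ta_i$. Let $\mathfrak S_t=U_{1/2}A_tSO(m)$ be the usual Siegel set. For compact $C$, the Iwasawa decomposition of $SO(m)C$ gives a $t'$ with
$$\mathfrak S_tC\subset U(\mathbb R)A_{t'}SO(m)=U(\mathbb Z)\mathfrak S_{t'}.$$
A suitable fixed $\mathfrak S=\mathfrak S_t$ has three properties.

(a) For $x\in SL_m(\mathbb R)$ with algebraic entries we can find $\beta\in SL_m(\mathbb Z)$ with $\beta x\in\mathfrak S$. Indeed, apply [LLL] to the rows of a rational $x'$ with $x'^{-1}x$ near $1$, and correct by an element of $U(\mathbb Z)$, using the inclusion above.

(b) For compact $C$ there is a finite $\Phi\subset SL_m(\mathbb Z)$ such that every $\beta\in SL_m(\mathbb Z)$ with $\beta\mathfrak S\cap\mathfrak SC\ne\emptyset$ lies in $U(\mathbb Z)\Phi$. This follows from the same inclusion and Siegel's finiteness property [Bo, §4].

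(c) Let $H\subset SL_m$ be a reductive $\mathbb Q$-group. By Mostow's theorem, $a^{-1}H(\mathbb R)a$ is closed under transposition for some $a\in SL_m(\mathbb R)$, which we may take algebraic. There is a finite $B\subset SL_m(\mathbb Z)$ such that every $\beta\in SL_m(\mathbb Z)$ with $\beta H(\mathbb R)a\cap\mathfrak S\neq\emptyset$ lies in $BH(\mathbb Z)$. This is the finiteness lemma of Borel and Harish-Chandra [BH, §§3, 5, 6]: $H$ is the stabilizer of a rational vector $v_0$ with closed orbit, and $\mathfrak Sa^{-1}v_0$ contains only finitely many points of a rational lattice.

A general $\mathbb Q$-subgroup $H$, with unipotent radical $R$, preserves the rational flag of iterated fixed spaces of $R$. Choose a basis of $\mathbb Z^m$ adapted to this flag, and write $\bar x$ for the block diagonal part of a matrix preserving it. Then $\bar H\cong H/R$ is reductive, and the image of $H(\mathbb Z)$ has finite index in $\bar H(\mathbb Z)$ [Bo, §8].

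*For fixed $H$ and given real algebraic $g$, we can find an integer point of $gH(\mathbb R)$, or see that there is none.* If $H$ is reductive, find $\beta$ with $\beta ga\in\mathfrak S$. Any integer point $\gamma$ of the coset has $\beta\gamma\in BH(\mathbb Z)$ by (c). So it suffices to test the matrices $\beta^{-1}b$ for $b\in B$.

In general, an integer point can exist only if $g$ takes our flag to a rational flag. Multiplying on the left by an element of $SL_m(\mathbb Z)$, we may then assume that $g$ preserves the flag. Find an integer point $\delta$ of $\bar g\bar H(\mathbb R)$. If $gH(\mathbb R)$ has an integer point, it has one with block diagonal part $\delta e$, where $e$ is one of finitely many fixed coset representatives. For each $e$, the elements of $(\delta e)^{-1}gH(\mathbb R)$ with trivial block diagonal part form either the empty set or a coset $g'R(\mathbb R)\subset U(\mathbb R)$, and we can find $g'$.

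Fix rational subgroups $R=R_0\triangleleft R_1\triangleleft\dots\triangleleft R_r=U$ with one-dimensional quotients, and let $\exp X_i$ generate $R_i(\mathbb Z)$ modulo $R_{i-1}(\mathbb Z)$. The coset $g'R(\mathbb R)$ has a unique representative $\exp(t_rX_r)\cdots\exp(t_1X_1)$. It has an integer point exactly when all the $t_i$ are integers.

*We can write a given $\gamma\in G(\mathbb Z)$ as a word.* In a fixed unipotent subgroup of $SL_m(\mathbb Z)$, Mal'cev coordinates do this. Also, a word in a group can be rewritten as a word in a fixed subgroup of finite index, times a coset representative. To do so, choose $e$ such that all $e$-th powers lie in the normal core of the subgroup. Split each $u^a$ into a power of $u^e$ and fewer than $e$ letters, and push a coset representative through the word.

Now let $G$ be reductive, with $a$ and $B$ as in (c). Let $a^{-1}\gamma a=p\kappa$ be the polar decomposition. Being algebraic and closed under transposition, $a^{-1}G(\mathbb R)a$ contains every real power of $p$. Put
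$$\ell=\lceil\log\|\gamma\|\rceil+1,\qquad x_i=ap^{i/\ell}\quad(0\le i\le\ell),\qquad x_{\ell+1}=\gamma a .$$
These points of $G(\mathbb R)a$ are defined by conditions of degree $O(\ell)$ in boundedly many variables, so we can compute them. All the $x_i^{-1}x_{i+1}$ lie in a fixed compact set.

Find $\beta_i$ with $\beta_ix_i\in\mathfrak S$, and use (c) to write $\beta_i=b_i\gamma_i$ with $b_i\in B$ and $\gamma_i\in G(\mathbb Z)$. We may take $\gamma_0$ fixed and $\gamma_{\ell+1}=\gamma_0\gamma^{-1}$. By (b), $\gamma_i\gamma_{i+1}^{-1}$ lies in one of the finitely many sets $G(\mathbb Z)\cap b^{-1}U(\mathbb Z)\phi b'$, with $b,b'\in B$ and $\phi\in\Phi$. Each nonempty one is a coset of the unipotent group $G(\mathbb Z)\cap b^{-1}U(\mathbb Z)b$. So we can write each $\gamma_i\gamma_{i+1}^{-1}$ as a word, and their product is $\gamma_0\gamma\gamma_0^{-1}$.

For general $G$, write $\bar\gamma$ as a word in the image of $G(\mathbb Z)$ and lift the letters. Unipotent letters have unipotent lifts. The result differs from $\gamma$ by an integer point of the unipotent radical, which we can also write as a word.

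Finally, given $w$, look for $g\in G(\mathbb R)$ with $gv=w$. Then look for an integer point $\gamma$ of $gH(\mathbb R)$, where $H$ is the stabilizer of $v$ in $G$. Rewriting tells us whether $\gamma h\in\Gamma$ for one of the finitely many representatives $h$ of $H(\mathbb Z)/(H(\mathbb Z)\cap\Gamma)$, and supplies the word. QED

We turn to the homotopy type. Write $\pi_k=\pi_k(M)$. Cochains with coefficients in $\pi_k$ will mean normalized cochains with coefficients in a fixed two-term free resolution of $\pi_k$, so that they are lists of integers.

We use the following model of the Postnikov tower of $M$. The stage $P_1$ is a point. A $q$-simplex of $P_k$ is a $q$-simplex $\sigma$ of $P_{k-1}$ together with a $k$-cochain $c_k$ on $\Delta^q$ satisfying $\delta c_k=\sigma^*\kappa_k$, where $\kappa_k$ represents the k-invariant. Thus a simplex is a list of integers $(c_2,\dots,c_k)$. Call a cochain on $P_k$ *polynomial* if its values are polynomials in these integers, with rational coefficients. Ekedahl [E, §2] proves that if $\kappa_2,\dots,\kappa_k$ are polynomial, then the polynomial cochains compute the cohomology of $P_k$. So we may choose every $\kappa_k$ polynomial. Let $\mathcal E(X)$ denote the group of homotopy classes of self-equivalences of $X$.

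**Lemma 2:** *Fix $k$, a finitely generated abelian group $\pi$, a finite sum $\Lambda$ of groups $H^j(P_k;\pi)$, and $v\in\Lambda$. Let $\Gamma$ be $\mathcal E(P_k)$, $\operatorname{Aut}\pi$, or their product. Given $w\in\Lambda$, we can decide whether $\gamma w=v$ for some $\gamma\in\Gamma$. If so, for one such $\gamma$ we can compute the component in $\operatorname{Aut}\pi$, and evaluate a representative of the component in $\mathcal E(P_k)$ on any given simplex.*

Proof: By [S1, §§6, 10] and [Wi], the self-equivalences of the rationalization of $P_k$ form a linear algebraic group, acting algebraically on homotopy and cohomology, in which $\mathcal E(P_k)$ has arithmetic image. Images of arithmetic groups are arithmetic [Bo, §8]. So Lemma 1 applies to the action of $\Gamma$ on $\Lambda\oplus\pi\oplus\pi_2\oplus\dots\oplus\pi_k$ modulo torsion. Lifting its letters to $\Gamma$, we either reject or obtain a word carrying $w$ into the finite set $v+\operatorname{Tors}\Lambda$. A fixed table finishes the decision.

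It remains to evaluate the word. If $u$ lifts a unipotent letter, a fixed power of $u$ acts on each $\pi_j\cong\mathbb Z^r\oplus\operatorname{Tors}$ as the direct sum of a unipotent matrix and the identity. Splitting exponents as before, we may assume that only such powers carry exponents greater than one.

Every self-equivalence of $P_k$ has a representative of the form
$$c_j\longmapsto A_jc_j+b_j(c_2,\dots,c_{j-1}),\qquad 2\le j\le k.$$
Here $A_j$ is any chosen lift to the resolution of its action on $\pi_j$, and $b_j$ is polynomial. Indeed, let $g$ be such a representative on $P_{j-1}$. By naturality of k-invariants, $g^*\kappa_j-A_j\kappa_j=\delta b_j$ for some polynomial cochain $b_j$, and this defines a lift of $g$. Two lifts with the same action on $\pi_j$ differ by a class in $H^j(P_j;\pi_j)$ which vanishes on the fibre. By the Serre exact sequence this class comes from $P_{j-1}$, so it can be absorbed into $b_j$. Fix such representatives for all the letters.

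If all the $A_j$ of a letter $u$ are unipotent, then $u^a$ is given by
$$c_j\longmapsto A_j^ac_j+\sum_{i<a}A_j^{a-1-i}\,b_j\big(u^i(c_2,\dots,c_{j-1})\big).$$
By induction on $j$, this is a fixed polynomial in $a,c_2,\dots,c_j$. Now apply the factors of the word in turn. Suppose that $c_2,\dots,c_{j-1}$ never have more than $\ell$ digits. Then a factor $s^a$ turns a $c_j$ with $\ell'$ digits into one with at most $\max(\ell',C\ell)+C\log(a+1)$ digits, where $C$ is fixed. By induction on $j$, all the numbers stay of polynomial length. QED

Put $d=n+3$ and $P=P_d$, and fix the Postnikov map $M\to P$. A map $N\to P$ which is an isomorphism on $\pi_{\le d}$ lifts, uniquely up to homotopy, to a homotopy equivalence $N\to M$. We use the same letter for both. Likewise $\mathcal E(P)=\mathcal E(M)$.

**Lemma 3:** *We can decide whether $N$ is homotopy equivalent to $M$, and if so compute such a map $f:N\to P$.*

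Proof: Suppose that we have $f:N\to P_{k-1}$, an isomorphism on $\pi_{<k}$. By the Hurewicz theorem, $H_{k+1}(f)=\pi_k(N)$ and $H^{k+1}(f;\pi_k)=\operatorname{Hom}(\pi_kN,\pi_k)$.

Fix a complex $E^*$ of finitely generated free groups with a quasi-isomorphism to the polynomial cochains of $P_{k-1}$. We may assume that $\kappa_k$ comes from a cocycle of $E^*$. We can compute $f^*:E^*\to C^*(N)$, and its cone computes the groups above. Reject unless $\pi_k(N)\cong\pi_k$. Otherwise find an isomorphism $\alpha$, and its image $w\in H^{k+1}(P_{k-1};\pi_k)$. This is the k-invariant of $N$.

If $N\simeq M$, then $w$ lies in the orbit of $[\kappa_k]$ under $\mathcal E(P_{k-1})\times\operatorname{Aut}\pi_k$. By Lemma 2 we either reject, or compose $f$ with a self-equivalence so that the new $w$ lies in the orbit under $\operatorname{Aut}\pi_k$ alone. A second use of Lemma 2 corrects $\alpha$ so that $w=[\kappa_k]$. Linear algebra now represents $\alpha$ by a cocycle $(\kappa_k,c)$ of the cone, so that $\delta c=f^*\kappa_k$. The map $(f,c):N\to P_k$ is an isomorphism on $\pi_{\le k}$. There are only $d-1$ such steps. QED

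Next come the Hirzebruch classes. Thom's definition [T] calls for maps to spheres, which may again be too large, so we build them one binary digit at a time. Rounding cochains in order to land in a finite complex is a device familiar from [CDMW].

**Lemma 4:** *We can compute $L(N)\in H^*(N;\mathbb Q)$.*

Proof: It suffices to compute $\langle L_i(N)\cup x,[N]\rangle$ for $i\ge1$ and a given integral cocycle $x$ of degree $j=\dim N-4i$. After crossing $N$ with a fixed sphere, and $x$ with its fundamental class, we may assume $j>4i+2$.

We work with simplicial sets without degeneracies. Consider the one whose $q$-simplices are the triples $(y,\xi,y')$ of integral cochains on $\Delta^q$ in which $y,y'$ are $(j+1)$-cocycles and $\delta\xi=y-2y'$. It is a $K(\mathbb Z,j+1)$, since $\xi$ and $y'$ can be chosen freely. Let $T_0$ consist of its simplices of dimension at most $\dim N$ with entries bounded by $j+2$. Choose a finite subcomplex $T\supset T_0$, of the same dimension, in which $H_j(T_0)$ dies. Let $\alpha,\beta:T\to B$ be the projections to $y$ and $y'$, where $B$ is a finite complex of cocycles. Let $B_0\subset B$ consist of the zero cocycles.

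We are in the stable range, where cohomotopy and cohomology agree rationally. Hence there is a PL map $\varphi:(B,B_0)\to(S^{j+1},*)$ pulling the generator $\iota$ back to $e[y]$ for some $e>0$, such that $\varphi\alpha\simeq w\varphi\beta$ for $w$ of degree two. Choose a small simplex $\Delta\subset S^{j+1}-\{*\}$ over which $\varphi$ is a product. Choose $w$ fixing $*$ so that $w^{-1}\Delta$ consists of two simplices inside $\Delta$, each mapped linearly onto $\Delta$ preserving orientation. Fix a PL homotopy $H$ from $\varphi\alpha$ to $w\varphi\beta$.

Let $z_s$ be $x/2^s$ rounded towards zero. Then $z_0=x$, and $z_\ell=0$ where $\ell$ is the bit length of $x$. The triples
$$t_s=(\delta z_s,\ z_s-2z_{s+1},\ \delta z_{s+1})$$
are maps $N\to T_0$ with $\beta t_s=\alpha t_{s+1}$. The homotopies $w^sH(t_s\times1)$ therefore concatenate to a map $F:N\times[0,\ell]\to S^{j+1}$, constant at both ends.

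Rationally, $F$ represents the suspension of $\pm e[x]$. To see this, pass to cellular approximations. Then $\varphi^*\iota=ey+\delta b$ with $b$ vanishing on $B_0$, and $H$ gives a cochain $\eta$ with $\delta\eta=(\alpha^*-2\beta^*)\varphi^*\iota$. So $\eta-e\xi-\alpha^*b+2\beta^*b$ is a cocycle on $T$, and it is rationally exact on $T_0$. The class of $F$ is $\sum2^st_s^*\eta$, which now telescopes to $e[x]$.

By [T], the signature of a generic fibre of $F$ is $e\langle L_i(N)\cup x,[N]\rangle$, up to a fixed sign. Both ends of $H(t_s\times1)$ are products over $\Delta$. Its generic fibres over $\Delta$ are thus bordant relative to the boundary, and they have a common signature $\sigma_s$. We can compute $\sigma_s$, because such a fibre is made of one piece from a fixed list for each simplex of $N$. A point of $\Delta$ has $2^s$ preimages under $w^s$, all in $\Delta$. By Novikov additivity, the signature we want is $\sum2^s\sigma_s$. QED

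Homeomorphisms preserve $L$, by Novikov's theorem. Transport $L(N)$ to $M$ by $f$, multiply by a fixed integer which makes $L(M)$ integral, and apply Lemma 2 to each integral lift of the result. We either reject $N$, or change $f$ so that $f^*L(M)=L(N)$.

Let Cat be Top or PL. Since $M$ is simply connected and $n\ge5$, the structure set $S^{Cat}(M)$ injects into $[M,G/Cat]$, and only finitely many of its elements preserve $L$ [MM, KS]. So there are fixed $g_1,\dots,g_s\in\mathcal E(M)$ preserving $L(M)$, such that every self-equivalence preserving $L(M)$ is homotopic to $g_i\phi$ for some $i$ and some Cat automorphism $\phi$. It follows that $N$ is Cat isomorphic to $M$ if and only if some $g_i^{-1}f$ has trivial normal invariant.

We are left with this problem: *given $f:N\to P$ preserving $L$, decide whether its normal invariant vanishes.* There are only finitely many possible values, but we must tell which one occurs without expanding $f$. The next lemma provides a geometric object of manageable size.

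**Lemma 5:** *Fix a prime $p$. We can compute a simplicial complex $W$ containing disjoint subdivisions of $N$ and $M$, such that $H_*(W,M;\mathbb F_p)=0$, $H_{n+1}(W;\mathbb Z)=0$, and the inclusion of $N\sqcup M$ extends over the mapping cylinder of $f:N\to M$.*

Proof: Let $A\to X$ be a map from a finite simplicial set of dimension at most $d$. A *hull* is a factorization $A\subset\hat A\to X$ with $\hat A$ finite of dimension at most $d$ and $\hat A\to X$ $d$-connected. The inclusion and the dimension bound can always be arranged afterwards, by taking the $d$-skeleton of a mapping cylinder. In particular we may replace $A$ by its image. We show in five steps that hulls can be computed for $X=P$.

(i) *The standard $K(\mathbb Z,1)$.* In [KMS] it is given an explicit acyclic matching of simplices with cofaces, leaving finitely many simplices unmatched in each dimension. The simplices reachable from a given one, by alternately passing to the matched coface and to its other faces, have polynomial total size. Add to $A$ the unmatched simplices of dimension at most $d$. Then, working downwards from dimension $d$, add all reachable simplices and their faces. The result is closed under the matching. So $K(\mathbb Z,1)$ is obtained from it by elementary expansions and cells of dimension greater than $d$.

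(ii) *Pushouts.* Suppose that $X=X_1\cup_{X_0}X_2$ with $X_0\subset X_1$, and that hulls can be computed in each $X_i$. Write $A=A_1\cup_{A_0}A_2$ accordingly. Take a hull $\hat A_0$, and then hulls $\hat A_i$ of $\hat A_0\cup_{A_0}A_i\to X_i$ for $i=1,2$. By the gluing lemma, $\hat A_1\cup_{\hat A_0}\hat A_2\to X$ is $d$-connected.

(iii) *Bundles.* Suppose that hulls can be computed in $K=K(\mathbb Z,j)$. Then they can be computed in disjoint unions of products of $K$ with fixed finite complexes. The principal $K$-bundle of a given cocycle on a given finite complex of dimension at most $d$ is built by $d+1$ pushouts along $\coprod\partial\Delta^q\times K\subset\coprod\Delta^q\times K$. So hulls can be computed in it.

(iv) *From $K(\mathbb Z,j)$ to $K(\mathbb Z,j+1)$.* Let $A\to K(\mathbb Z,j+1)$ be $c$-connected, with $0\le c<d$. Its homotopy fibre $F$ is a bundle over $A$ as in (iii). Compute a finite $F'$ with a $d$-connected map to $F$. The cocycle of $A$ has a tautological primitive on $F'$, so it extends over the mapping cone of $F'\to A$. By Ganea's theorem [Ga], the fibre of $A\cup CF\to K(\mathbb Z,j+1)$ is the join $F*K(\mathbb Z,j)$. Hence $A\cup CF'\to K(\mathbb Z,j+1)$ is $(c+1)$-connected. Pass to the $d$-skeleton and repeat, at most $d$ times.

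(v) *The tower.* The space $P$ is built by finitely many principal fibrations $X'\to X$ with fibres $K(\mathbb Z,j)$. Given $A\to X'$, take a hull $\hat A$ of $A\to X$, and then a hull of $A$ in the bundle pulled back to $\hat A$.

Now take a hull of $N\sqcup M\to P$. Forget its degeneracies, keep the simplices of dimension at most $d$, and subdivide barycentrically twice. This gives a simplicial complex $W'$ with a $d$-connected map to $P$, so $(W',M)$ is $(d-1)$-connected. Let $W$ consist of the $(d-1)$-skeleton of $W'$, together with a set of $d$-simplices whose boundaries form a basis for the mod $p$ boundaries. Then $H_*(W,M;\mathbb F_p)=0$. The other two assertions hold for $W'$ and involve only its $(n+2)$-skeleton. QED

**Lemma 6:** *Fix a closed PL manifold $Q$, a finite simply connected complex $K$ whose reduced homology is a finite $p$-group, and $h:M\times Q\to K$. We can compute a simplicial map $g$ from a subdivision of $W\times Q$ to $K$ whose restriction to $M\times Q$ is homotopic to $h$. Its restriction to $N\times Q$ is then homotopic to $h(f\times1)$.*

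Proof: The homotopy groups of $K$ are finite $p$-groups. Its minimal Postnikov stages $K_j$ therefore have finitely many simplices in each dimension. Let $b=\dim(W\times Q)$. Extend $M\times Q\to K_j$ over $W\times Q$ successively for $j\le b$. Each step is a linear system, which is solvable because $H^*(W\times Q,M\times Q;\pi_jK)=0$.

The $b$-skeleton of $K_b$, with degeneracies forgotten, lifts to $K$. The lift can be taken simplicial on a fixed iterated barycentric subdivision. Subdivide $W\times Q$ equally often and compose. QED

We now recall how normal invariants are detected. A $\mathbb Z/k$-manifold $V$ is an oriented manifold whose boundary is identified with $k$ copies of a manifold $\delta V$. Maps out of $V$ must agree on these copies. Given $V\to M$, the normal map $f$ pulls back to a normal map $V'\to V$, which has a *splitting invariant* in two cases. If $\dim V=4i$, it is
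$$\tfrac18(\operatorname{sign}V'-\operatorname{sign}V-k\operatorname{sign}E)\in\mathbb Z/k,$$
where $E$ is any quadratic null-cobordism of the surgery kernel of $\delta V'\to\delta V$. If $\dim V=4i+2$ and $k=2$, it is the Arf invariant of the mod 2 kernel, after the two copies of the boundary are glued together.

Sullivan's characteristic variety theorem says that the normal invariant in $[M,G/Top]$ vanishes if and only if all splitting invariants vanish, with $k$ ranging over prime powers [S2, MS, MM]. Only finitely many normal invariants can occur for our $f$, so a fixed finite list of maps $V\to M$ suffices. Consider one of them, with $k$ a power of $p$.

Let $Q$ be a closed simply connected PL manifold of large dimension whose stable tangent bundle is classified by a highly connected map to $BSPL$. For instance, take the boundary of a suitable thickening of a skeleton of $BSPL$. Then $V\to M$ lifts to an embedding in $M\times Q$ with framed normal bundle, of some large codimension $r$.

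Let $K=S^r\cup_ke^{r+1}$, and let $\Theta\subset K$ be the union of the $k$ radii of the cell which end at a chosen point of $S^r$. The Pontrjagin-Thom construction gives $h:M\times Q\to K$ with $h^{-1}\Theta=V$, and $\delta V$ is the preimage of the centre of the cell. Since $r$ is large, we can triangulate $K$ so that the centre is the barycentre of a top simplex $\tau$ and $\Theta$ is a union of dual cells. Simplicial maps to $K$ are then transverse to $\Theta$.

Take $g$ from Lemma 6. The preimage of $\Theta$ in $N\times Q$ is bordant to $V'$ as a $\mathbb Z/k$-manifold, so we can compute $\operatorname{sign}V'$ modulo $k$. For odd $p$ this gives the splitting invariant.

For $p=2$ we need quadratic information, and we use Ranicki's complexes over $K$ [R1, §§4–9]. Such a complex is a finite free chain complex $D=\bigoplus_{\sigma\in K}D(\sigma)$ whose differential takes $D(\sigma)$ into $\bigoplus_{\rho\ge\sigma}D(\rho)$. A polyhedron mapped simplicially to $K$ gives one, by cutting along the preimages of the dual cells. A closed oriented manifold gives a symmetric Poincaré complex over $K$. A degree one normal map gives a quadratic Poincaré complex over $K$, its *kernel*, whose part over each dual cell is the surgery kernel there.

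**Lemma 7:** *Let $p=2$. We can compute a quadratic Poincaré complex over $K$ which is cobordant over $K$ to the kernel of $f\times1:N\times Q\to M\times Q$, taken with respect to $h$.*

The point is that the quadratic structure comes for free. The following observation underlies visible L-theory [We], [R1]; we need its mod 2 form.

Claim: *If $D\otimes\mathbb F_2$ is acyclic as an ordinary chain complex, then every symmetric structure on $D$ over $K$ has a quadratic refinement, unique up to equivalence.*

Quadratic and symmetric structures are classes in the $\mathbb Z/2$-hyperhomology and hypercohomology of the tensor square of $D$ over $K$. So we must show that the Tate cohomology of this square vanishes. The square is equivariantly quasi-isomorphic to the subcomplex of $D\otimes_{\mathbb Z}D$ spanned by the $D(\lambda)\otimes D(\mu)$ with $\lambda\cap\mu\neq\emptyset$ [R1, §7]. The quotient involves only pairs $\lambda\ne\mu$. It is therefore a finite complex of free $\mathbb Z[\mathbb Z/2]$-modules, and has no Tate cohomology. Neither has $D\otimes_{\mathbb Z}D$, since its homology is finite of odd order. This proves the claim.

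Proof of Lemma 7: Orient $N$ so that $f$ has degree one. By Lemma 5 there is a unique class in $H_{n+1}(W,N\sqcup M)$ with boundary $[N]-[M]$, and we can find a cycle representing it. With this cycle and $g$, the chains of $W\times Q$ form a symmetric pair over $K$. Its boundary is the Poincaré complex of $(N\sqcup-M)\times Q$.

Do algebraic surgery on the boundary, using this pair as data [R1, §1]. The result is a symmetric Poincaré complex $D$ over $K$, given by explicit matrix formulas. As an ordinary complex, $D$ is equivalent to the desuspended cone of the cap product
$$C^{*}(W\times Q)\longrightarrow C_{n+1+\dim Q-*}\big(W\times Q,(N\sqcup M)\times Q\big).$$
Let $W_f$ be the mapping cylinder of $f$. The map $W_f\to W$ is a mod 2 homology equivalence preserving the ends and the fundamental class. Hence this cap product is a mod 2 equivalence. By the claim $D$ has a quadratic refinement. Finding it means solving an integer linear system of polynomial size.

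For comparison only, make the same construction with $W_f\times Q$, mapped to $K$ through $M\times Q$ by $h$. The complex of $N\times Q$ splits over $K$ as the kernel plus the complex of $M\times Q$. The surgery cancels the two copies of the latter and leaves the symmetric kernel. By uniqueness, its refinement is the quadratic kernel.

Finally, take the mapping cylinder of $W_f\times Q\to W\times Q$, with a simplicial map to $K$ extending the two given ones. It provides data for an algebraic surgery on the Poincaré cobordism $(N\sqcup-M)\times Q\times I$. The result is a symmetric Poincaré cobordism over $K$ between the two complexes just constructed. It is mod 2 acyclic, for the same reason as $D$. By the claim and the five lemma it has a quadratic refinement, which restricts to the unique refinements at its ends. QED

Now restrict $D$ to $\Theta$, cut open at the centre. This gives a quadratic Poincaré pair $D_\Theta$ over $\mathbb Z$, whose boundary is $k$ copies of $C=D(\tau)$. Cobordisms over $K$ restrict to cobordisms of such objects. So we may read the splitting invariant from $D_\Theta$.

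In dimension $4i+2$, reduce mod 2, glue the two copies of $C$, and compute the Arf invariant by Gaussian elimination.

In dimension $4i$ we need $\operatorname{sign}D_\Theta$, which we can compute, and the signature modulo 8 of a quadratic null-cobordism of $C$. Do algebraic surgery on $C$ below the middle dimension, and then on the free part of its middle homology. This takes boundedly many Smith normal forms, and we can compute the signature of the trace. The resulting complex amounts to a finite group $J$ with a quadratic linking form $q:J\to\mathbb Q/\mathbb Z$. A highly connected null-cobordism of it is an even lattice with this discriminant form [R2, §§3.4–3.5]. By Milgram's formula [MH, Appendix 4], the signature $\sigma$ of the lattice satisfies
$$\sum_{x\in J}e^{2\pi i q(x)}=|J|^{1/2}e^{2\pi i\sigma/8}.$$
Pull this sum back along a surjection $(\mathbb Z/b)^m\to J$, where $bq=0$. By [CCLL], the exponential sum of a quadratic polynomial over $(\mathbb Z/b)^m$ can be evaluated in time polynomial in $m$ and $\log b$, without factoring $b$. This gives $\sigma$ modulo 8, and proves the topological half of Theorem 1.

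For the PL half we may now suppose that $f$ is homotopic to a homeomorphism. Such a homeomorphism puts two PL structures on the ends of $M\times I$, with a Kirby-Siebenmann obstruction
$$\kappa\in H^4(M\times I,\partial;\mathbb F_2)=H^3(M;\mathbb F_2).$$
By Sullivan's analysis of $G/PL$, the PL normal invariant vanishes if the integral Bockstein of $\kappa$ does [S2], [MM, Chapter 4]. Equivalently, it vanishes if $\kappa$ is zero on the torsion of $H_3(M;\mathbb Z)$. We will compute the values of $\kappa$ on the torsion by a formula which does not involve the choice of homeomorphism. In particular these values vanish when $f$ is homotopic to a PL homeomorphism, so they decide the question.

Take a class in $H_3(M)$ whose order $k$ is a power of 2. Since $M$ is simply connected, it is represented by a map $S^3\to M$. Since $\Omega_3(M)=H_3(M)$, this extends to a $\mathbb Z/k$-manifold $V^4\to M$ with $\delta V=S^3$. Choose $Q$, $K$ and $h$ as before, with $h^{-1}\tau\cong S^3\times\tau$.

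We must keep track of a spin structure. Suppose that $X$ is a simply connected manifold and $Y\subset X$ has framed normal bundle. Then spin structures on $Y$ correspond bijectively, through the relative Stiefel-Whitney class, to lifts of $w_2(X)$ to $H^2(X,Y;\mathbb F_2)$.

Let $F$ be a sufficiently high stage of a homology decomposition of $K(\mathbb Z/2,2)$. It is a finite complex with finite 2-primary reduced homology. Put
$$K'=\big((K-\operatorname{int}\tau)\times F\big)\ \cup\ \big(\tau\times\{*\}\big).$$
The fundamental class of $F$ gives a class $\omega\in H^2(K',\tau\times\{*\};\mathbb F_2)$. Since $w_2(M\times Q)$ vanishes on $h^{-1}\tau$, the map $h$ lifts to a map $h':M\times Q\to K'$ which pulls $\omega$ back to a lift of $w_2$.

Lemma 6 applies to $K'$, and gives a simplicial map $g':N\times Q\to K'$ homotopic to $h'(f\times1)$. Let $V''\subset N\times Q$ be the preimage of $\Theta$ under its projection to $K$. Since $w_2$ is a homotopy invariant, $g'^*\omega$ defines a spin structure on $\delta V''$. Let $\mu(\delta V'')\in\mathbb Z/16$ be its Rochlin invariant.

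Claim: $\operatorname{sign}V''-\operatorname{sign}V-k\,\mu(\delta V'')\equiv 8k\,\langle\kappa,[S^3]\rangle \pmod{16k}$.

Use the homeomorphism to regard the homotopy as a map on the topological manifold $M\times Q\times I$. By topological transversality [KS], [FQ, §9.5], the preimage of $\Theta$ becomes a $\mathbb Z/k$-bordism $U$ from $V$ to $V''$. Novikov additivity gives $\operatorname{sign}V''-\operatorname{sign}V=k\operatorname{sign}\delta U$. The 4-manifold $\delta U$ has framed normal bundle, so its Kirby-Siebenmann invariant is $\langle\kappa,[S^3]\rangle$. The class $\omega$ gives it a spin structure extending those on its boundary. The topological Rochlin formula [FQ, §10.2] now gives
$$\operatorname{sign}\delta U-\mu(\delta V'')\equiv8\langle\kappa,[S^3]\rangle\pmod{16},$$
and the claim follows. Only one computation is left.

**Lemma 8:** *Let $Y$ be a closed oriented 3-manifold with a given product neighborhood in a closed simply connected triangulated manifold $X$. Given a lift $\omega\in H^2(X,Y;\mathbb F_2)$ of $w_2(X)$, we can compute the Rochlin invariant of the corresponding spin structure on $Y$.*

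Proof: We may treat each component of $Y$ separately. Find a framed link representing a basis of $H_1(Y;\mathbb F_2)$. By duality its meridians vanish in the mod 2 homology of its complement. So surgery on it yields a mod 2 homology sphere $Y'$, whatever the framings are.

Let $S$ be the trace of the surgery. Thicken $S$ and attach it to $X\times I$ along the product neighborhood of $Y$, obtaining a manifold $X'$. By excision $\omega\in H^2(X',S;\mathbb F_2)$. The class $w_2(X')-\omega$ lies in the subgroup $H^2(X',X;\mathbb F_2)=H^2(S,Y;\mathbb F_2)$ of $H^2(X';\mathbb F_2)$, and it is the obstruction to extending the spin structure over $S$. Compute it by Wu's formula, and change the framing by one on each handle where it is nonzero. After this change, $\mu(Y)=\mu(Y')-\operatorname{sign}S$.

It suffices to find a surgery diagram for $Y'$. For then $\mu(Y')=\sigma-C\cdot C+8\operatorname{Arf}(C)$, where $\sigma$ is the signature of the linking matrix and $C$ is the unique characteristic sublink [KM, Appendix C]. The Arf invariant is read from a Seifert matrix. Fillings of 3-manifolds of polynomial size are due to Costantino and Thurston [CT]. We give a short algorithmic version in the manner of [HT].

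The triangulation provides a Heegaard diagram $(\Sigma,\alpha,\beta)$ of $Y'$, and a cell decomposition of $\Sigma$ whose 1-skeleton contains $\alpha\cup\beta$. Given an ordering of the edges, build up $\Sigma$ from discs around the vertices, adding the edges one at a time as bands. The boundary curves of the successive stages cut $\Sigma$ into planar pieces, so they determine a handlebody in which they all bound discs. If the edges of $\alpha$ come first, this is the handlebody $H_\alpha$, and likewise for $\beta$.

Join two such orderings by quadratically many adjacent transpositions. A transposition changes the curves of only one stage. If the region between the two neighboring stages is planar, the handlebody is unchanged. Otherwise that region contains a torus with two holes, which the neighboring discs cap off to the boundary of a solid torus. A new curve $b$ meets the old meridian of this solid torus once. The new handlebody is then obtained from the old one by surgery on $b$, pushed slightly inside, with the surface framing.

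Thus $Y'$ is obtained from the double of $H_\alpha$ by surgery on polynomially many curves, lying at successive levels of a collar of $\Sigma$. Each runs at most twice along any edge. Cut $\Sigma$ along $\alpha$ and draw it in the plane. This gives a Kirby diagram of polynomial size, with a 1-handle for each curve of $\alpha$. Replace the 1-handles by 0-framed unknots. QED

This completes the proof of Theorem 1.

Remark 1: Lemmas 1–3 make no use of the manifold structure. They show that every finite simply connected complex can be recognized up to homotopy equivalence, in polynomial time, among simply connected complexes of any bounded dimension.

Remark 2: If $M$ is made part of the input, the problem is at least as hard as graph isomorphism, already for $n=13$. Given a graph, take a wedge of 3-spheres indexed by its vertices, and fill in $S^3\times S^3$ for each edge. Embed this complex in $\mathbb R^{14}$ in general position, and take the boundary of a regular neighborhood. This is a simply connected 13-manifold of polynomial size, whose PL type depends only on the graph. The image of its coproduct $H_6\to H_3\otimes H_3$ is spanned by the elements $x_v\otimes x_w-x_w\otimes x_v$ for the edges $vw$. The quotient of the rational tensor algebra by these relations determines the graph [KMNR]. So a polynomial algorithm uniform in $M$ would put graph isomorphism in P.
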